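\documentclass[aps,prd,onecolumn,nofootinbib,eqsecnum,secnumarabic]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\bI}{{\bf I}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cT}{{\cal T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\msbar}{\overline{\rm MS}}

\begin{document}

\title{Electroweak Corrections to Doubly Charged Higgs Boson Production at Hadron Colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the next-to-leading order electroweak corrections to the Drell-Yan production of doubly charged Higgs bosons in the Type II Seesaw model, for both the pair and the associated channel. We obtain the one-loop amplitude in closed form, exactly in the scattering angle and in the velocity $\beta$ of the scalars. We expand in the ratio of the electroweak scale $v$ to the common triplet mass $m$ and retain the linear term, so that the neglected corrections are of relative order $\alpha v^2/m^2$. Real photon emission is reduced to one-dimensional integrals. To this accuracy the result does not depend on the scalar quartic couplings. Between $\beta=0.4$ and $0.8$, the correction to the partonic rate for associated production falls from $+3\%$ to $-15\%$ for $m=1$~TeV, and from $-14\%$ to $-40\%$ for $m=5$~TeV. For pair production from up quarks it falls from $+8\%$ to $-8\%$ and from $-5\%$ to $-28\%$. These effects are absent from current predictions, whose QCD scale uncertainty is a few percent.
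\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the Type II Seesaw, neutrinos obtain Majorana masses from the vacuum expectation value (vev) of a scalar $\hat\Delta$ that transforms as $({\bf 1},{\bf 3})_1$ under the Standard Model (SM) gauge group~\cite{seesaw}. The most distinctive prediction of the model is a doubly charged Higgs boson. At hadron colliders it is produced mainly through the charged current (CC) and neutral current (NC) Drell-Yan (DY) processes
\begin{align}
\text{CC DY}:&\quad q\bar q'\to\Delta^{\pm\pm}\Delta^\mp, \label{eq:cc}\\
\text{NC DY}:&\quad q\bar q\to\Delta^{++}\Delta^{--}. \label{eq:nc}
\end{align}
LHC searches exclude masses below 1080~GeV if all like-sign lepton pairs are equally likely decay products~\cite{atlas}. Such limits, and projections for future colliders, depend on the predicted rates.

The next-to-leading order (NLO) QCD corrections to Eq.~\ref{eq:nc} were computed by M\"uhlleitner and Spira~\cite{spira}. Fuks, Nemev\v{s}ek and Ruiz~\cite{fnr} gave differential NLO QCD predictions for both channels and compared them with photon, gluon and weak boson fusion. For a mass of 1~TeV they find a scale uncertainty of $3\%$--$4\%$ at the 14~TeV LHC and of $1\%$ at a 100~TeV Very Large Hadron Collider (VLHC). Later studies carried this accuracy to related models~\cite{zeebabu,scoto} and added the tree-level quark-photon channel~\cite{ct18}. All of them treat quark-antiquark annihilation at lowest order in the electroweak (EW) couplings.

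At the masses that remain allowed, this approximation is less accurate than the QCD uncertainty suggests. Sudakov logarithms and the running of the weak coupling lower the rate, while the attraction between the two slow, highly charged scalars raises it. The known high-energy expansions for scalar pair production~\cite{dp,beccaria} cannot settle the balance, because they require energies far above the scalar mass.

Several calculations are close to the one needed. The effective theory of Refs.~\cite{cgkm,ckm} factorizes the dependence on the gauge boson masses at leading power, including for heavy scalars, and we organize our result in the same way. Full one-loop corrections have been evaluated numerically for sfermions~\cite{arhrib} and inert doublets~\cite{idm} at $e^+e^-$ colliders. The same topologies with massless gauge bosons enter stop pair production in QCD~\cite{stop}, and weak corrections to the annihilation of heavy multiplets were studied in Ref.~\cite{mdm}. To our knowledge, the virtual EW corrections to Eqs.~\ref{eq:cc} and \ref{eq:nc} have not been computed.

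In this work we compute the ${\cal O}(\alpha^3)$ quark-antiquark cross sections for both processes, in the mass-degenerate scenario of Ref.~\cite{fnr}. We include all one-loop diagrams and real photon emission. Soft $W$ and $Z$ bosons attached to the heavy scalars generate a term linear in $M_{W,Z}/m$, which matters at the percent level at the LHC, and we compute it too. The calculation is analytic. Our numbers are partonic and were evaluated by hand from the formulas. We have not convolved them with parton distribution functions (PDFs).

In Sec.~\ref{sec:model} we specify the model and the Born amplitude, and in Sec.~\ref{sec:setup} the method and inputs. Section~\ref{sec:results} contains the results, and Sec.~\ref{sec:end} our conclusions. The derivations are given in the appendices.

\section{The Canonical Type II Seesaw}\label{sec:model}

\subsection{The Mass-Degenerate Limit}

We take the triplet vev to be negligible, $v_\Delta\ll v\approx246$~GeV, and give all triplet components a common pole mass $m\gg v$. The triplet then does not mix with the Higgs doublet $\varphi$. Besides its gauge interactions, it has quartic self-couplings and the portal coupling $\lambda_{h\Delta1}\varphi^\dagger\varphi\,{\rm Tr}[\hat\Delta^\dagger\hat\Delta]$. The second portal coupling would split the masses and vanishes at lowest order. The only cubic scalar vertex involving the triplet is therefore $h\Delta\Delta^\dagger$, of strength $\lambda_{h\Delta1}v$.

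We write $D_\mu=\partial_\mu-iI^AA^A_\mu$, where $A$ runs over the real mass eigenstates $W^1,W^2,Z,\gamma$. The Hermitian generators $I^A$ include the couplings $g$ and $g'$, and obey $[I^A,I^B]=if^{ABC}I^C$. We denote them by $I_q^A$ for quarks and $I_\Delta^A$ for the triplet.

\subsection{Born Amplitude}

For $q(p_1)\,\bar q'(p_2)\to\Delta(k_1)\,\Delta^\dagger(k_2)$ we define $Q=p_1+p_2$, $K=k_1-k_2$, $s=Q^2$, $t=(p_1-k_1)^2$, $\beta=\sqrt{1-4m^2/s}$, and
\begin{equation}
T=m^2-t=\frac s2(1-\beta\cos\theta),\qquad U=s-T,\qquad p_T^2=\frac{TU}{s}-m^2 .
\end{equation}
For massless quarks of chirality $\chi$ there is a single Dirac structure,
\begin{equation}
\cM=\frac Xs\,(b+\kappa\,\delta b),\qquad X=\bar v(p_2)\slashed K P_\chi u(p_1),\qquad \kappa=\frac1{16\pi^2},
\end{equation}
where $\delta b$ is the one-loop term. The Born coefficient and cross section are
\begin{equation}
b=\sum_A\frac{s}{s-M_A^2}\,I_q^A\otimes I_\Delta^A,\qquad
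\hat\sigma_0(s)=\frac{\beta^3}{288\pi s}\sum_\chi b_\chi^2 .
\end{equation}
Inside the loop correction we may set $M_A=0$ in $b$, which then splits into $SU(2)_L$ and $U(1)_Y$ parts, $b=b_2+b_1$. For the NC channel, $b_2=g^2I_{3q}$ and $b_1=g'^2Y_q$. For the CC channel, $b_2=g^2/\sqrt2$ for left-handed quarks and $b_1=0$.

\section{Computational Setup}\label{sec:setup}

\subsection{One-Loop Framework}

We use the background-field Feynman gauge~\cite{abbott,ddw}, which gives the usual $S$-matrix. External fields and $m$ are renormalized on shell. The gauge couplings are the $\msbar$ couplings of the SM, with the triplet decoupled. Infrared singularities are regulated by a photon mass $M_\gamma\to0$, and initial-state collinear singularities are absorbed into $\msbar$ PDFs.

We expand at fixed $\beta$ and drop terms of relative order $\alpha v^2/m^2$, up to logarithms. Here $v$ stands for any SM mass and for $\lambda_{h\Delta1}v$. Close to threshold the expansion parameter becomes $M_W/(m\beta)$. Because the production is $P$-wave, the region where this parameter is large carries a fraction of only ${\cal O}(M_W^5/m^5)$ of the Born rate.

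\subsection{Standard Model Inputs}

We consider four massless quark flavors in the initial state and neglect quark mixing. We take $M_W=80.4$~GeV, $M_Z=91.2$~GeV and~\cite{buttazzo}
\begin{equation}
g^2(\mu)=0.4196,\qquad g'^2(\mu)=0.1284,\qquad \mu=173.34~{\rm GeV}.
\end{equation}
The mixing angle ($s_W$, $c_W$) and $e^2=4\pi\alpha=g^2s_W^2$ follow from these. The inputs of Ref.~\cite{fnr} correspond to $g^2=0.4204$ and $g'^2=0.1282$. Our Born normalization thus agrees with theirs to $0.4\%$.

\subsection{Type II Seesaw Inputs}

The only triplet input is $m$. We neglect the lepton Yukawa couplings, which are below about $10^{-2}$ for the benchmark $v_\Delta=10^{-8}$~GeV of Ref.~\cite{fnr}, and we treat the scalars as stable. A loop-induced mass splitting of ${\cal O}(\alpha M_W)$ would enter at this order only through the Born phase space.

\section{Doubly Charged Higgs Boson Production at NLO in the Electroweak Theory}\label{sec:results}

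Our main result is the partonic cross section, inclusive over photon radiation,
\begin{equation}\label{eq:main}
\hat\sigma(s)=\hat\sigma_0(s)\,\big[1+\delta_W+\delta_\gamma\big]
+\frac{\alpha}{2\pi}\,\overline{Q_q^2}\int_0^1dz\,D(z)\,\hat\sigma_0(zs).
\end{equation}
The weak correction $\delta_W$ is given in Eq.~\ref{eq:dW} and the photonic correction $\delta_\gamma$ in Eq.~\ref{eq:dgamma}. A bar on a squared charge denotes its average over the two incoming or the two outgoing particles. The last term describes Abelian initial-state radiation and involves the known DY coefficient function~\cite{aem,spira}
\begin{equation}
D(z)=4(1+z^2)\Big[\frac{\ln(1-z)}{1-z}\Big]_+-2\,\frac{1+z^2}{1-z}\ln z
+\Big(\frac{2\pi^2}3-8\Big)\delta(1-z)+2\Big[\frac{1+z^2}{1-z}\Big]_+\ln\frac{zs}{\mu_f^2}.
\end{equation}
This term equals the $q\bar q$ part of the NLO QCD correction multiplied by $\overline{Q_q^2}\,\alpha/(C_F\alpha_s)\lesssim0.03$. Representative values of the other two terms are listed in Table~\ref{tab:delta}.

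\begin{table}[t]
\renewcommand{\arraystretch}{1.3}\setlength\tabcolsep{8pt}
\begin{tabular}{c c||c c c|c c c}
 & & \multicolumn{3}{c|}{$m=1$~TeV} & \multicolumn{3}{c}{$m=5$~TeV}\\
Process & $\beta$ & 0.4 & 0.6 & 0.8 & 0.4 & 0.6 & 0.8\\ \hline\hline
$u\bar u\to\Delta^{++}\Delta^{--}$ & $\delta_W$ & $-2.7$ & $-6.5$ & $-12.9$ & $-16.0$ & $-22.4$ & $-32.9$\\
 & $\delta_W+\delta_\gamma$ & $+8.2$ & $+0.2$ & $-8.5$ & $-5.2$ & $-15.7$ & $-28.5$\\ \hline
$d\bar d\to\Delta^{++}\Delta^{--}$ & $\delta_W$ & $-7.9$ & $-11.2$ & $-17.6$ & $-25.7$ & $-31.3$ & $-41.7$\\
 & $\delta_W+\delta_\gamma$ & $+3.0$ & $-4.5$ & $-13.2$ & $-14.8$ & $-24.6$ & $-37.3$\\ \hline
$u\bar d\to\Delta^{++}\Delta^{-}$ & $\delta_W$ & $-3.0$ & $-8.3$ & $-16.9$ & $-20.3$ & $-28.8$ & $-42.6$\\
 & $\delta_W+\delta_\gamma$ & $+3.0$ & $-4.7$ & $-14.7$ & $-14.3$ & $-25.2$ & $-40.4$
\end{tabular}
\caption{EW corrections [\%] to the partonic cross sections, as defined in Eq.~\ref{eq:main}. The process $d\bar u\to\Delta^{--}\Delta^+$ has the same correction as its conjugate.}
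\label{tab:delta}
\end{table}

Throughout we use the abbreviations
\begin{gather}
x=\frac{1-\beta}{1+\beta}=e^{-\eta},\qquad \zeta=-\eta+i\pi,\qquad L_s=\ln\frac s{m^2},\qquad L=L_s-i\pi,\qquad \lambda=\ln\frac T{m^2},\nonumber\\
\ell=\ln\frac{m^2}{M^2},\qquad \rho=\frac{3\pi M}{m},\qquad
\cC=\frac1\beta\Big[\frac{2\pi^2}3+2\Li(-x)+\frac{\zeta^2}2\Big],
\end{gather}
where $M$ is the mass of the exchanged gauge boson.

\subsection{The One-Loop Amplitude}

We number the quark, the antiquark, $\Delta$ and $\Delta^\dagger$ by $1,\dots,4$. Their charge operators for a boson $V$ act as
\begin{equation}
\bI_1b=-b\,I_q^V,\qquad \bI_2b=I_q^Vb,\qquad \bI_3b=I_\Delta^Vb,\qquad \bI_4b=-b\,I_\Delta^V,
\end{equation}
so that $\sum_i\bI_ib=0$. In Appendix~\ref{app:loop} we derive
\begin{align}\label{eq:amp}
\delta b={}&\sum_V\Big[\bI_1\bI_2\,f_q+\tfrac12(\bI_1^2+\bI_2^2)\,h_q-\bI_3\bI_4\,f_\Delta+\tfrac12(\bI_3^2+\bI_4^2)\,h_\Delta\nonumber\\
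&\qquad\quad+(\bI_1\bI_3+\bI_2\bI_4)\,f_{q\Delta}(T)+(\bI_1\bI_4+\bI_2\bI_3)\,f_{q\Delta}(U)\Big]_{M=M_V}b\nonumber\\
&+g^2(\Pi_2+G)\,b_2+g'^2\,\Pi_1b_1
+\sum_{A,B}I_q^BI_q^A\otimes\big[I_\Delta^AI_\Delta^B\,R(T)-I_\Delta^BI_\Delta^A\,R(U)\big].
\end{align}
The gauge boson masses appear only in the functions
\begin{align}
f_q&=(L+\ell)^2+\frac{2\pi^2}3,\qquad h_q=3(L+\ell)-\frac72,\qquad h_\Delta=2\ell-4+\rho,\\
f_\Delta&=\frac{1+\beta^2}\beta\Big\{\zeta\Big[\ell-2-\frac\zeta2+2\ln(1-x)\Big]+\frac{\pi^2}6+2\Li(x)-\frac\rho\beta\Big\},\label{eq:fD}\\
f_{q\Delta}(T)&=2\Big(\lambda+\frac\ell2\Big)^2+2\Li\Big(1-\frac T{m^2}\Big)+\frac{\pi^2}2+\rho .
\end{align}
The remaining vertex and box functions are
\begin{align}
G&=2+2\,\cC-\frac{1+2\beta^2}{2\beta^2}\,(\cC-2L),\\
R(T)&=2\beta\cos\theta\;\cC-\frac{\cC-2L}{2\beta^2}+\Big(2+\frac t{p_T^2}\Big)\Phi,\label{eq:R}\\
\Phi&=\frac12(L-2\lambda)^2+2\Li\Big(\frac t{m^2}\Big)+\frac{2\pi^2}3-\beta\cos\theta\;\cC,\label{eq:Phi}
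\end{align}
and functions of $U$ follow from $\cos\theta\to-\cos\theta$. The self-energies are
\begin{equation}\label{eq:Pi}
\Pi_2=-\frac{19}6\ln\frac{-s}{\mu^2}+\frac{70}9+\frac23\pi_\Delta,\qquad
\Pi_1=\frac{41}6\ln\frac{-s}{\mu^2}-\frac{104}9+\pi_\Delta,\qquad
\pi_\Delta=-\frac23-2\beta^2-\beta^3\zeta .
\end{equation}

Equation~\ref{eq:amp} holds for every component of the triplet. It applies to any other degenerate complex scalar multiplet with the same types of interaction, once the coefficients of $\pi_\Delta$ are adjusted. The box terms also generate a forward-backward asymmetry, which the Born term lacks.

\subsection{Weak Corrections to the Total Rate}

The terms odd in $\cos\theta$ drop out of the total rate. We define
\begin{equation}
\cA_q^V=\tfrac12(\bI_1^2+\bI_2^2),\qquad \cA_\Delta^V=\tfrac12(\bI_3^2+\bI_4^2),\qquad \cA_s^V=(\bI_3+\bI_4)^2,
\end{equation}
and from now on sum $W^1$ and $W^2$ under the label $W$. For a particle with isospin $(I,I_3)$ and electric charge $Q_i$, the operator $\bI_i^2$ equals $g^2[I(I+1)-I_3^2]$ for the $W$, $(g^2+g'^2)(I_3-s_W^2Q_i)^2$ for the $Z$, and $e^2Q_i^2$ for the photon. The operator $\cA_s^V$ annihilates $b_1$. On $b_2$, its values for $(W,Z,\gamma)$ are $(2g^2,0,0)$ in the NC channel and $(g^2,g^2c_W^2,e^2)$ in the CC channel.

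Averaging Eq.~\ref{eq:amp} over the Born angular distribution gives
\begin{equation}\label{eq:avg}
\langle\delta b\rangle=\sum_V\big[\cA_q^VF_q(M_V)+\cA_\Delta^VF_\Delta(M_V)\big]\,b
+\Big[\frac12\sum_V\cA_s^VN(M_V)+g^2\Pi_2\Big]b_2+g'^2\Pi_1b_1 .
\end{equation}
Here $F_q=h_q-f_q$ and $F_\Delta=f_\Delta+h_\Delta$ are the Abelian form factors. The weak correction is
\begin{equation}\label{eq:dW}
\delta_W=2\kappa\,\frac{\sum_\chi b_\chi\,\re\langle\delta b_\chi\rangle}{\sum_\chi b_\chi^2}\,\bigg|_{V=W,Z}.
\end{equation}
The non-Abelian function $N$ is computed in Appendix~\ref{app:avg}:
\begin{align}
\re N&=\Gamma\,\ell+n+\frac{1-\beta^2}{\beta^2}\,\rho,\qquad\qquad
\Gamma=\frac{16}3-\frac2{\beta^2}+\frac{(1-\beta^2)^2}{\beta^3}\,\eta,\label{eq:N}\\
n&=\frac3{\beta^2}-\frac52-\pi^2+\frac{3(2\beta^2-1)}{2\beta^3}\,\eta
+\Big[\frac{5(1+\beta^2)}{4\beta^2}-2a\Big]L_s+\frac{3\beta^4+18\beta^2-5}{8\beta^2}\,\re\cC-f_0,\\
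a&=\frac13+\frac{(3\beta^2-1)(\eta-2\beta)}{2\beta^3},\label{eq:a}
\end{align}
where $f_0$ is $\re f_\Delta$ at $\ell=\rho=0$.

\subsection{Photon Radiation}

The $V=\gamma$ terms of Eq.~\ref{eq:avg} must be combined with real emission. In Appendix~\ref{app:real} we show that the emission rate splits into the same three charge structures. The first gives the last term of Eq.~\ref{eq:main}. The other two give
\begin{equation}\label{eq:dgamma}
\delta_\gamma=\frac\alpha\pi\,\overline{Q_\Delta^2}\;{\cal S}(\beta)+\frac\alpha{4\pi}\,Q_W^2\,{\cal N}(\beta),
\end{equation}
with $(\overline{Q_\Delta^2},Q_W^2)=(4,0)$ in the NC channel and $(5/2,1)$ in the CC channel. The function ${\cal S}$ is Schwinger's result for scalar QED~\cite{schwinger,hgj},
\begin{align}
{\cal S}={}&\frac{1+\beta^2}\beta\Big[4\Li(x)+2\Li(-x)-3\eta\ln\frac2{1+\beta}-2\eta\ln\beta\Big]-3L_s-4\ln\beta\nonumber\\
&+\frac\eta{\beta^3}\Big[\frac54(1+\beta^2)^2-2\Big]+\frac{3(1+\beta^2)}{2\beta^2}.
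\end{align}
For the remainder, which is specific to the CC channel, we find
\begin{equation}\label{eq:calN}
{\cal N}=n-\Gamma\,(L_s+4\ln\beta)+\int_{1-\beta^2}^1dz\Big[r(z)+\frac{2\Gamma}{1-z}\Big]
+\int_0^1d\nu\,\frac{2\Gamma-4\nu^2{\cal I}(\nu)}{1-\nu^2}.
\end{equation}
The hard spectrum $r$ and the soft integrand ${\cal I}$ are elementary functions, given in Eqs.~\ref{eq:r} and \ref{eq:I}. Table~\ref{tab:fun} lists values of the main functions of $\beta$.

\begin{table}[t]
\renewcommand{\arraystretch}{1.3}\setlength\tabcolsep{10pt}
\begin{tabular}{c||c c c c c}
$\beta$ & $f_0$ & $\Gamma$ & $n$ & ${\cal S}$ & ${\cal N}$\\ \hline\hline
0.4 & 28.52 & 2.175 & $-26.83$ & 10.90 & $-13.0$\\
0.6 & 22.04 & 2.407 & $-19.16$ & 6.68 & $-9.4$\\
0.8 & 19.08 & 2.765 & $-14.17$ & 4.44 & $-9.4$
\end{tabular}
\caption{Mass-independent functions entering Table~\ref{tab:delta}. The integrals in ${\cal N}$ were estimated by three-point Gaussian quadrature. An error of $0.3$ in ${\cal N}$ would shift $\delta_\gamma$ by $0.02\%$.}
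\label{tab:fun}
\end{table}

\subsection{Validation}

The result passes the following analytic checks.
\begin{enumerate}
\item The ultraviolet poles cancel in each vertex separately, as the background-field Ward identities require. The $\mu$ dependence of Eq.~\ref{eq:Pi} cancels that of the Born couplings.
\item The function $\Phi$ vanishes at $\cos\theta=\pm1$, which removes the spurious pole of Eq.~\ref{eq:R} at $p_T=0$.
\item The coefficient $\Gamma$ is obtained three times: from the loop, from the limit $r\to-2\Gamma/(1-z)$ of the hard spectrum, and from ${\cal I}(1)=\Gamma/2$. The photon mass and the soft cutoff therefore cancel.
\item For $\beta\to1$ we find $\re N\to\frac{10}3\ln(s/M^2)-2\pi^2+\frac12$. All logarithms of $m$ cancel, and so does the $M/m$ term. This is expected, because mass singularities belong to the individual legs and hence to $F_\Delta$.
\item For $\beta\to0$ at $\rho=0$, the inverse powers $\beta^{-2}$ cancel in $n$, and
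\begin{equation}
\re F_\Delta\to\frac{\pi^2}\beta-4,\qquad
\re N\to-\frac{\pi^2}\beta+2\ell+\frac{10}3-\pi^2+\frac{32}3\ln2 .
\end{equation}
The $1/\beta$ terms are the Sommerfeld correction with the correct charge factor $-\bI_3\bI_4$. The constant $-4$ matches ${\cal S}\to\pi^2/(2\beta)-2$.
\item The linear term of $F_\Delta$ is $-\rho/\beta^2$. For a boson with coupling $\alpha_V$, it changes the rate by $-\frac32\alpha_VM/(m\beta^2)$. The same change follows from $-\alpha_Ve^{-Mr}/r\approx-\alpha_V/r+\alpha_VM$, which shifts the energy $E=m\beta^2$ in a $P$-wave rate proportional to $E^{3/2}$.
\end{enumerate}

\subsection{Impact at the LHC and VLHC}

Table~\ref{tab:delta} shows that the correction is not a constant $K$-factor. For $m=1$~TeV it changes by $16\%$--$18\%$ of the Born rate between $\beta=0.4$ and $0.8$, and so softens the pair invariant mass spectrum. In $u\bar u$ annihilation the weak and photonic terms nearly cancel at $\beta\approx0.6$. The cancellation is less complete in the CC channel, where the photonic attraction is weaker. In that channel, at $m=1$~TeV and $\beta=0.6$, the term linear in $M/m$ contributes $-1.3\%$. By power counting, the neglected $v^2/m^2$ terms should not exceed a few tenths of a percent in the table.

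The hadronic correction is the average of the partonic one over the Born distribution in $\beta$. As a rough guide, a power-law luminosity giving $\sigma_0\propto m^{-k}$ weights $\beta^2$ with $\beta^3(1-\beta^2)^{k/2-1}$, so that $\langle\beta^2\rangle=5/(5+k)$. The 14~TeV rates of Ref.~\cite{fnr} give $k\approx5.5$ between 550~GeV and 1~TeV, and the slope steepens with mass. This points to $\beta\approx0.6$--$0.7$ at the LHC. There the EW correction to associated production already exceeds the QCD scale uncertainty.

For $m=5$~TeV, which is within reach of a VLHC, the correction at such velocities is negative and at least as large as the NLO QCD enhancement. Two-loop terms of order $\delta_W^2/2$ then reach several percent. Equation~\ref{eq:amp} supplies the process-dependent input needed to resum them with the methods of Refs.~\cite{cgkm,ckm}.

\section{Summary and Conclusion}\label{sec:end}

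We have extended the predictions for the two leading production mechanisms of doubly charged Higgs bosons to NLO in the EW couplings. The one-loop amplitude is given in Eq.~\ref{eq:amp} and the partonic cross section in Eq.~\ref{eq:main}. Both depend on the triplet only through its mass and are accurate up to terms of relative order $\alpha v^2/m^2$. The corrections reach about $10\%$ at LHC masses and tens of percent at VLHC masses. They can be included in existing predictions by reweighting with $1+\delta_W+\delta_\gamma$ and adding the small initial-state term.

The result covers quark-antiquark annihilation into a degenerate triplet. It does not include mixed QCD-EW terms or mass splittings. Photon-induced channels and real $W$ or $Z$ emission are separate tree-level processes and must be added as an analysis requires. In an inclusive search, real $W$ and $Z$ emission will offset part of the negative correction. Revised mass limits also require the convolution with PDFs, which we have not performed.

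\appendix

\section{The One-Loop Amplitude}\label{app:loop}

Loop integrals carry the measure $d^dl/(i\pi^{d/2})$ with $d=4-2\epsilon$, in the $\msbar$ normalization. Terms proportional to $Q^\alpha$ vanish against the quark current and are dropped.

Several classes of diagrams do not contribute. Tadpoles only shift masses. Bubbles that join the $s$-channel boson to a quartic scalar or seagull vertex are proportional to $Q^\alpha$. Triangles that join the quark line to a seagull vertex give $\bar v\slashed p_{1,2}u=0$. Scalar exchange in the $s$-channel requires a quark chirality flip. The $h\Delta\Delta^\dagger$ vertex appears either twice or together with a $VVh$ vertex, and is suppressed by $v^2/m^2$. Only the following gauge diagrams remain.

\subsection{Self-energies}

Since $s\gg v^2$, the SM particles can be taken massless. With $B_0(s)=1/\epsilon+2-\ln(-s/\mu^2)$, the background-field self-energy~\cite{abbott,binosi} is
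\begin{equation}
\Big[C_A\Big(4-\frac{d-2}{2(d-1)}\Big)-\frac{d-2}{d-1}\,T_f-\frac{T_s}{d-1}\Big]B_0(s).
\end{equation}
The indices of the gauge bosons, Weyl fermions and complex scalars are $(C_A,T_f,T_s)=(2,6,\frac12)$ for $SU(2)_L$ and $(0,10,\frac12)$ for $U(1)_Y$. The triplet loop, subtracted at $s=0$, adds $T_\Delta\pi_\Delta/3$, with $T_\Delta=2$ and $3$ respectively and
\begin{equation}
\pi_\Delta=3\int_0^1d\xi\,(1-2\xi)^2\ln\frac{P^2}{m^2},\qquad P^2=m^2-\xi(1-\xi)s-i0 .
\end{equation}
This gives Eq.~\ref{eq:Pi}.

\subsection{Quark vertex}

The Abelian vertex $\Lambda_q$ and the field renormalization $\delta Z_q=-1/\epsilon-\ln(\mu^2/M^2)+\frac12$ add up to the massive Sudakov form factor~\cite{cgkm},
\begin{equation}
\Lambda_q+\delta Z_q=-(L+\ell)^2+3(L+\ell)-\frac72-\frac{2\pi^2}3=F_q .
\end{equation}
Using $I^VI^AI^V=\frac12\{I^VI^V,I^A\}-\frac12[I^V,[I^V,I^A]]$, they contribute $\cA_q^VF_q-\frac12\cA_s^V\Lambda_q$.

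In the non-Abelian diagram, bosons $a$ and $b$ with momenta $l_1$ and $l_2$ meet the background field at the vertex
\begin{equation}
V^{\mu\nu\alpha}=g^{\mu\nu}(l_1-l_2)^\alpha+2Q^\mu g^{\nu\alpha}-2Q^\nu g^{\alpha\mu}.
\end{equation}
The group factor is $if^{abA}I^bI^a$. It converts a function of the form $\phi(M_a)+\phi(M_b)$ into $\sum_V\cA_s^V\phi(M_V)$. With quark momentum $r=p_1-l_1$, the numerator is $\gamma_\nu\slashed r\gamma_\mu V^{\mu\nu\alpha}$. Feynman parametrization gives the coefficient of $\gamma^\alpha$,
\begin{equation}
G_q=2(d-2)C_{00}-2s\int\frac{dx_1dx_2\,(x_1+x_2)}{x_1M_a^2+x_2M_b^2-x_1x_2s}
=\frac1\epsilon-\ln\frac{-s}{\mu^2}-2+2(L+\ell_a)+2(L+\ell_b),
\end{equation}
where $4C_{00}=B_0(s)+1$. At equal masses $G_q-\Lambda_q=f_q+2$. The quark vertex is therefore
\begin{equation}\label{eq:qv}
\sum_V\Big[\cA_q^VF_q+\tfrac12\cA_s^V(f_q+2)\Big].
\end{equation}

\subsection{Triplet vertex}

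Let $B_0$ and $B_1$ be the on-shell two-point functions with denominators $D_0=l^2-M^2$ and $D_k=(l+k)^2-m^2$. For exchange between the two scalars we use
\begin{equation}
(2k_1+l)\cdot(l-2k_2)=D_{k_1}+D_{-k_2}-D_0-(2s-4m^2+M^2).
\end{equation}
This diagram gives $I^VI^AI^V[2B_0+2B_1+f_\Delta]$. The two seagull diagrams give $-(2B_0+B_1)[I^VI^AI^V+\frac12\{I^VI^V,I^A\}]$, and the field renormalization is $2B_0+h_\Delta$. Here
\begin{gather}
f_\Delta=(2s-4m^2+M^2)\int_0^1d\xi\,H(P^2),\qquad h_\Delta=(4m^2-M^2)\,H(m^2),\\
H(P^2)=\int_0^1\frac{dy\;y(1-y)}{y^2P^2+(1-y)M^2}
=\frac1{P^2}\Big[\frac12\ln\frac{P^2}{M^2}-1+\frac{3\pi M}{4P}\Big]+{\cal O}(M^2\ln M).
\end{gather}
Equation~\ref{eq:fD} follows from $\int d\xi/P^2=2\zeta/(s\beta)$, $\int d\xi/P^3=-4/(ms\beta^2)$, and the standard triangle~\cite{bd}
\begin{equation}
\int_0^1\frac{d\xi}{2P^2}\ln\frac{P^2}{M^2}=\frac1{s\beta}\Big\{\zeta\Big[\ell-\frac\zeta2+2\ln(1-x)\Big]+\frac{\pi^2}6+2\Li(x)\Big\}.
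\end{equation}
These diagrams sum to $\cA_\Delta^VF_\Delta-\frac12\cA_s^V(f_\Delta+B_1)$.

In the non-Abelian diagram the scalar carries momentum $p=k_1-l_1$. The denominators are $D_\Delta=p^2-m^2$, $D_a=l_1^2-M_a^2$ and $D_b=l_2^2-M_b^2$. Up to ${\cal O}(M^2)$, the numerator is
\begin{equation}
(k_1+p)_\mu(p-k_2)_\nu V^{\mu\nu\alpha}=\Big[2D_\Delta-\frac{D_a+D_b}2+4m^2-\frac s2\Big](K-2p)^\alpha+s\,(K+2p)^\alpha .
\end{equation}
Let $C_\Delta$ be the scalar triangle with these denominators, and $C'_\Delta$ the same integral weighted by the Feynman parameter $x_\Delta$ of the scalar line. Under the integral $2p\to(1-x_\Delta)K$, so the coefficient of $K^\alpha$ is
\begin{equation}\label{eq:GD}
G_\Delta=\tfrac12\big[B_1(M_a)+B_1(M_b)\big]+2sC_\Delta+\big(4m^2-\tfrac32s\big)C'_\Delta .
\end{equation}
The $B_1$ terms cancel those of the Abelian diagrams. For massless bosons $sC_\Delta=\cC$~\cite{bkns}. Projection with $2p\cdot K=2D_\Delta+4m^2-D_a-D_b$ then gives $s\beta^2C'_\Delta=\cC-2L$. These terms and the constant in Eq.~\ref{eq:qv} make up $G$.

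\subsection{Boxes}

The direct box contributes $I_q^bI_q^a\otimes I_\Delta^aI_\Delta^b\,B(T)$ to $\delta b$, and the crossed box contributes $-I_q^bI_q^a\otimes I_\Delta^bI_\Delta^a\,B(U)$. With $\bar p=k_1-p_1$, the denominators of the direct box are
\begin{equation}
D_q=r^2,\qquad D_a=(r-p_1)^2-M_a^2,\qquad D_b=(r+p_2)^2-M_b^2,\qquad D_\Delta=(r+\bar p)^2-m^2 .
\end{equation}
The Dirac equation and $2r\cdot\bar p=D_\Delta-D_q+T$ reduce the numerator to
\begin{equation}
\bar v(\slashed r-2\slashed k_2)\slashed r(2\slashed k_1+\slashed r)u=2X(T+D_\Delta)+(D_q-4t)\,\bar v\slashed ru .
\end{equation}
Only the component of $r$ along $\bar p$ survives between the spinors, and $\bar v\slashed{\bar p}u=X/2$. Let $c_D$ be its coefficient in the vector box integral and $D$ the scalar box. Let $C_q$, $C_a$ and $C_b$ be the triangles obtained by removing $D_\Delta$, $D_b$ and $D_a$, respectively. Then
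\begin{align}
B(T)/s&=2TD+2C_q-\tfrac12C'_\Delta-2t\,c_D,\\
-2p_T^2\,c_D&=C_q-\beta\cos\theta\,C_\Delta-\frac Ts(C_a+C_b)+T\Big[1-\frac{M_a^2+M_b^2}s\Big]D .\label{eq:cD}
\end{align}
The second line is the projection transverse to $p_1$ and $p_2$. Eliminating $D$ also removes $C_q$:
\begin{equation}\label{eq:B}
B(T)=2T(C_a+C_b)+2\beta\cos\theta\;sC_\Delta-\tfrac12sC'_\Delta-s\,(4p_T^2+2t)\,c_D+{\cal O}(M^2).
\end{equation}

The integral $c_D$ is infrared finite, so its massless limit can be computed in dimensional regularization. At $\mu=m$, the integrals of Ref.~\cite{ez} read
\begin{gather}
sC_q=\frac1{\epsilon^2}-\frac L\epsilon+\frac{L^2}2,\qquad
-TC_{a,b}=\frac1{2\epsilon^2}-\frac\lambda\epsilon+\lambda^2+\Li\Big(\frac t{m^2}\Big)+\frac{\pi^2}{12},\nonumber\\
-sTD=\frac2{\epsilon^2}-\frac{2\lambda+L}\epsilon+2\lambda L-\frac{\pi^2}2 .
\end{gather}
Equation~\ref{eq:cD} then gives $c_D=-\Phi/(2sp_T^2)$. The last three terms of Eq.~\ref{eq:B} thus become $R(T)$.

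\subsection{Dependence on the gauge boson masses}

For $C_a$, we separate the term containing $M=M_a$ in the Feynman denominator by a Mellin-Barnes transformation. Integrating over the Feynman parameters gives, for $-1<\re w<0$,
\begin{equation}
-TC_a=\int\frac{dw}{2\pi i}\Big(\frac{M^2}T\Big)^w\,\frac{\Gamma(-2w)\,\Gamma^2(1+w)}{w^2}\;{}_2F_1\Big(1+w,-w;1-w;-\frac tT\Big).
\end{equation}
The poles at $w=0$ and $w=\frac12$ yield
\begin{equation}\label{eq:Ca}
-TC_a=\Big(\lambda+\frac\ell2\Big)^2+\Li\Big(\frac t{m^2}\Big)+\frac{\pi^2}4+\frac{\pi M}{2m}\Big(1-\frac{2m^2}T\Big),
\end{equation}
and the next pole is of order $M^2$. The leading terms produce the four initial-final dipoles of Eq.~\ref{eq:amp}.

The linear terms of the other integrals follow from the expansion by regions~\cite{regions}. Odd powers of $M$ arise only when a boson attached to a heavy scalar is soft. For boson $a$ this means $x_\Delta,x_q\sim M/m$ and $x_b\sim M^2/m^2$. With $F=x_\Delta^2m^2+M^2-x_bs$, the soft contributions are
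\begin{equation}
C_\Delta\to-\int_0^\infty\frac{dx_\Delta\,dx_b}{F}=-\frac{\pi M}{ms},\qquad
c_D\to-\int_0^\infty\frac{x_\Delta\,dx_\Delta\,dx_q\,dx_b}{(F+x_\Delta x_qT)^2}=-\frac{\pi M}{msT}.
\end{equation}
We used $\int_0^\infty dy\,\ln(y^2m^2+M^2)=\pi M/m$ in analytic regularization. The integral $C'_\Delta$ has an extra factor $x_\Delta$ and no linear term.

In units of $\pi M/m$, each boson thus contributes to Eq.~\ref{eq:B} the amount
\begin{equation}
-\Big(1-\frac{2m^2}T\Big)-2\Big(1-\frac{2T}s\Big)+\frac{4p_T^2+2t}T=-1 .
\end{equation}
This is independent of the angle, so the two boxes combine into a commutator. Each boson also contributes $-2$ to Eq.~\ref{eq:GD}. The total is $-\sum_V\rho\,\cA_s^V$. The four initial-final dipoles sum to $-\cA_s^V$, so this is the term $\rho$ in $f_{q\Delta}$. This completes the derivation of Eq.~\ref{eq:amp}.

\section{Angular Integration}\label{app:avg}

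Angle brackets denote the average with weight $\frac34\sin^2\theta\,d\cos\theta$. The even part of the box term in Eq.~\ref{eq:amp} is $g^2\langle R\rangle b_2$, and $\sum_V\cA_s^Vb=2g^2b_2$. Charge conservation then gives Eq.~\ref{eq:avg} with
\begin{equation}
N=f_q-f_\Delta-2\langle f_{q\Delta}\rangle+G+\langle R\rangle .
\end{equation}
The dilogarithms cancel in $2\Phi-2f_{q\Delta}$, which leaves
\begin{equation}\label{eq:Nfull}
N=2(L+\ell)\big(L-2\langle\lambda\rangle\big)+\pi^2+2+2\,\cC-\frac{1+\beta^2}{\beta^2}(\cC-2L)+\Big\langle\frac{t\,\Phi}{p_T^2}\Big\rangle-f_\Delta-2\rho .
\end{equation}
An elementary integration gives $2\langle\lambda\rangle=L_s+a$, with $a$ from Eq.~\ref{eq:a}.

For the last average we set $\tau=T/m^2\in[1+x,1+1/x]$ and $\bar s=s/m^2$. The weight becomes $6p_T^2\,d\tau/(m^2\bar s^2\beta^3)$. Since $\Phi$ vanishes at both endpoints, integration by parts gives
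\begin{equation}
\Big\langle\frac{t\,\Phi}{p_T^2}\Big\rangle=\frac6{\bar s^2\beta^3}\int d\tau\,(1-\tau)^2\Big[\frac{2\ln\tau-L}\tau+\frac{\ln\tau}{1-\tau}+\frac\cC{\bar s}\Big].
\end{equation}
At the endpoints $\ln\tau=(L_s\mp\eta)/2$, so that
\begin{equation}
\re\Big\langle\frac{t\,\Phi}{p_T^2}\Big\rangle=-\frac{3(1+\beta^2)}{4\beta^2}L_s+\frac{3(2\beta^2-1)}{2\beta^3}\eta+\frac3{\beta^2}-\frac92+\Big[2+\frac{3(1-\beta^2)^2}{8\beta^2}\Big]\re\cC .
\end{equation}
Inserting this into Eq.~\ref{eq:Nfull} gives Eq.~\ref{eq:N}, with $\Gamma=(1+\beta^2)\eta/\beta-2a$.

\section{Real Photon Emission}\label{app:real}

\subsection{Amplitude}

The photon has momentum $k$ and a real polarization vector $\eps$. We define
\begin{equation}
(k_1+k_2)^2=zs,\qquad w=k\cdot Q=\frac s2(1-z),\qquad y=\frac{(p_2-p_1)\cdot k}w,\qquad y'=-\frac{K\cdot k}w .
\end{equation}
Here $|y|\le1$ and $|y'|\le\beta_z=\sqrt{1-4m^2/(zs)}$. The two ends of the quark line carry charges $Q_I\pm Q_W/2$, and those of the scalar line carry $Q_F\pm Q_W/2$. Emission from these lines is described by
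\begin{align}
J_1^\mu&=\frac{\bar v\gamma^\mu(\slashed p_1-\slashed k)\slashed\eps u}{2p_1\cdot k}, &
J_2^\mu&=\frac{\bar v\slashed\eps(\slashed k-\slashed p_2)\gamma^\mu u}{2p_2\cdot k},\nonumber\\
\cT_1^\mu&=\eps^\mu-\frac{k_1\cdot\eps}{k_1\cdot k}(K+k)^\mu, &
\cT_2^\mu&=\eps^\mu+\frac{k_2\cdot\eps}{k_2\cdot k}(K-k)^\mu .
\end{align}
With $j^\mu=\bar v\gamma^\mu u$, $J=J_1+J_2$ and $\cT=\cT_1+\cT_2$, the Abelian amplitudes are $\cM_I=K\cdot J/(zs)$ and $\cM_F=j\cdot\cT/s$.

Emission from the $W$ adds $-Q_W{\cal V}/(zs^2)$, where
\begin{equation}
\tfrac12{\cal V}=(Q\cdot\eps)(j\cdot K)+(j\cdot k)(K\cdot\eps)-(j\cdot\eps)(K\cdot k).
\end{equation}
Direct substitution shows that
\begin{equation}
\tfrac12{\cal V}=(p_1\cdot k)\,K\cdot J_1-(p_2\cdot k)\,K\cdot J_2=(k_2\cdot k)\,j\cdot\cT_2-(k_1\cdot k)\,j\cdot\cT_1 .
\end{equation}
We write $1/(zs^2)=[1/(zs)-1/s]/(2w)$ and use one of these forms in each term. The full amplitude becomes
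\begin{equation}
e\,b\,\big[(Q_I+\tfrac12Q_Wy)\,\cM_I+(Q_F+\tfrac12Q_Wy')\,\cM_F\big].
\end{equation}
This is the radiation-zero factorization of Ref.~\cite{ghl}, applied to both the production and the decay of the virtual $W$.

Parity-odd terms integrate to zero. Under each of the exchanges $p_1\leftrightarrow p_2$ and $k_1\leftrightarrow k_2$, the squares $|\cM_{I,F}|^2$ are even and their interference is odd. The squared bracket therefore integrates to the same value as
\begin{equation}\label{eq:split}
\overline{Q_q^2}\,|\cM_I|^2+\overline{Q_\Delta^2}\,|\cM_F|^2
+\frac{Q_W^2}4\Big[(y^2-1)|\cM_I|^2+(y'^2-1)|\cM_F|^2+2yy'\,\re\cM_I\cM_F^*\Big].
\end{equation}
The first two terms combine with $F_q(M_\gamma)$ and $F_\Delta(M_\gamma)$ exactly as in QED, and give $D(z)$ and ${\cal S}$. The last term has no collinear singularity.

\subsection{Hard photons}

In the gauge $\eps\cdot Q=0$,
\begin{equation}
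\cT^\mu=2\Big[\eps^\mu-\frac{(K\cdot\eps)\,(K+y'k)^\mu}{w(1-y'^2)}\Big].
\end{equation}
The part of $K$ orthogonal to $k$ and $Q$ has squared length $2w(1-y'^2)\,\Xi$, where
\begin{equation}
\Xi=\frac{z\,(\beta_z^2-y'^2)}{(1-z)(1-y'^2)} .
\end{equation}
The remainder of $K$ is $y'[zs\,k/w-k_1-k_2]$. We average over the azimuth of $K$ and drop terms that vanish against the conserved currents $J_\nu$ and $j_\mu$. This gives
\begin{equation}
-\sum_\eps\cT^2=8\Big[1+\frac{s\beta^2\,\Xi}{w(1-y'^2)}\Big],\qquad
K^\nu\cT^\mu\to\frac{2y's}w\Big[z(1+\Xi)\,k^\nu\eps^\mu+\Xi\,\eps^\nu k^\mu\Big].
\end{equation}

On the quark side, with $E=p_1\cdot\eps/(p_1\cdot k)-p_2\cdot\eps/(p_2\cdot k)$, the Dirac equation gives
\begin{equation}
J\cdot k=E\,j\cdot k,\qquad J\cdot\eps=E\,j\cdot\eps-\frac{2y\;j\cdot k}{w(1-y^2)} .
\end{equation}
In the center-of-mass frame, $\re j^aj^{b*}$ is $s$ times the projector transverse to the beam. Hence $\re\sum_\eps(J\cdot k)(j\cdot\eps)^*=2sy$ and $\re\sum_\eps(J\cdot\eps)(j\cdot k)^*=2syz$. It follows that
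\begin{equation}
\sum_\eps\re\cM_I\cM_F^*\to\frac{4yy'}w\,(1+2\Xi).
\end{equation}

The phase space, normalized to $\hat\sigma_0(s)$, is $3\alpha s(1-z)\,dz\,dy\,dy'/(32\pi\beta^3)$. In units of $\alpha\hat\sigma_0(s)/(\pi\beta^3)$ we obtain
\begin{align}
|\cM_I|^2&\to\frac{\beta_z^3}z\Big[\frac{1+z^2}{(1-z)(1-y^2)}-\frac{1-z}2\Big]dz\,dy,\nonumber\\
|\cM_F|^2&\to\Big[1-z+\frac{2\beta^2\,\Xi}{1-y'^2}\Big]dz\,dy',\nonumber\\
2yy'\,\re\cM_I\cM_F^*&\to y'^2(1+2\Xi)\,dz\,dy' .
\end{align}
The first line is the standard initial-state radiator. The last term of Eq.~\ref{eq:split} then integrates to $\hat\sigma_0\,\alpha Q_W^2\,r(z)\,dz/(4\pi)$, with
\begin{align}\label{eq:r}
\beta^3r(z)={}&\frac{\beta_z^3}z\Big[\frac23(1-z)-2\,\frac{1+z^2}{1-z}\Big]-2(1-z)\Big(\beta_z-\frac{\beta_z^3}3\Big)+\frac23\beta_z^3\nonumber\\
&+\frac{2z}{1-z}\Big\{(1-\beta^2)\Big[2\beta_z-(1-\beta_z^2)\ln\frac{1+\beta_z}{1-\beta_z}\Big]-\frac43\beta_z^3\Big\}.
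\end{align}

\subsection{Soft photons}

For $1-z<\delta_s\ll1$ we use the eikonal approximation, with photon momentum $k=\omega(1,\nu\hat n)$ and $\omega^2(1-\nu^2)=M_\gamma^2$. Define $(pq)=\omega^2\,p\cdot q/(p\cdot k\;q\cdot k)$. The $Q_W^2$ structure involves the combination $(p_1p_2)+(k_1k_2)-\frac12\sum_{i,j}(p_ik_j)$. We call ${\cal I}(\nu)$ its average over $\hat n$ and over the Born distribution.

In terms of Legendre polynomials of $\cos\theta$, the Born weight times $1-\beta\cos\theta$ is $1-P_2-\frac35\beta(P_1-P_3)$. The addition theorem gives
\begin{equation}\label{eq:I}
{\cal I}(\nu)=2\Omega_0+(1+\beta^2)\,\Omega'_0-2\Big[\Omega_0\Omega'_0-\Omega_2\Omega'_2-\frac{3\beta}5\big(\Omega_1\Omega'_1-\Omega_3\Omega'_3\big)\Big],
\end{equation}
where
\begin{equation}
\Omega_l(\nu)=\frac12\int_{-1}^1\frac{dc\,P_l(c)}{1-\nu c},\qquad \Omega'_l=\Omega_l(\beta\nu).
\end{equation}
The collinear logarithms cancel as $\nu\to1$, leaving ${\cal I}(1)=(1+\beta^2)\eta/(2\beta)-a=\Gamma/2$.

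In units of $\hat\sigma_0\,\alpha Q_W^2/(4\pi)$, and with $1-\nu_0^2=4M_\gamma^2/(\delta_s^2s)$, the soft rate is
\begin{equation}
-4\int_0^{\nu_0}\frac{\nu^2\,{\cal I}(\nu)\,d\nu}{1-\nu^2}=-\Gamma\ln\frac{\delta_s^2s}{M_\gamma^2}+\int_0^1d\nu\,\frac{2\Gamma-4\nu^2{\cal I}(\nu)}{1-\nu^2}.
\end{equation}
We add the virtual term $\re N(M_\gamma)$ and the hard term $\int_{1-\beta^2}^{1-\delta_s}r\,dz$. Both $M_\gamma$ and $\delta_s$ cancel, and the sum is Eq.~\ref{eq:calN}.

\end{document}
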